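\documentclass[10pt,letterpaper,reqno]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{otherthm}{Theorem}[section]
\newtheorem{lemma}[otherthm]{Lemma}
\newtheorem{proposition}[otherthm]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\alph*)},ref=\alph*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Aut}{\mathrm{Aut}}
\DeclareMathOperator{\interior}{int}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

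\begin{document}

\title{Almost invariant sections by a change of clock}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bochi proved that, over a minimal diffeomorphism and in fiber dimension at least $3$, the only obstruction to approximating a linear cocycle by one with a dominated splitting is homotopical. He derived this from a theorem on almost invariant sections of fiberwise isometries. We give a short elementary proof of the latter theorem, and hence a simpler proof of the former. Quantitative homotopy theory and dynamical stratifications are not needed: we shorten paths one at a time, cut off on a rarely visited set, and reparametrize time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Linear cocycles and cocycles of isometries}

A conformal linear cocycle moves the $k$-planes of its fibers isometrically. If some continuous field of $k$-planes is almost invariant, then a small perturbation makes it invariant, and a second one makes it dominate its orthogonal complement. In this way the approximation of cocycles by dominated ones leads to the search for almost invariant sections of cocycles of isometries.

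Avila, Bochi, and Damanik \cite{ABD1,ABD2} developed this approach for $\mathrm{SL}(2,\R)$-cocycles. In fibers of nonpositive curvature, Bochi and Navas \cite{BNgeo} obtained almost invariant sections by taking barycenters. Compact fibers such as Grassmannians have no barycenters, and Bochi \cite{B} treated them by topological methods. Our purpose is to give a simpler proof of the two main theorems of \cite{B}, which we now recall.

\subsection{Denseness of domination}

Manifolds and diffeomorphisms are smooth, manifolds have no boundary, and $I \coloneqq [0,1]$.

Let $f$ be a homeomorphism of a compact space $X$, and let $\E$ be a real vector bundle over $X$ with a Riemannian norm. We write $\Aut(\E,f)$ for the automorphisms of $\E$ covering $f$, with the uniform topology. This is an open subset of a Banach space, so its path components, the \emph{fibered homotopy classes}, are open.

An automorphism $A$ has a \emph{dominated splitting} if there are nonzero invariant subbundles with $\E = \F \oplus \G$ and an integer $\ell \ge 1$ such that
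$$
\|A^\ell v\| > \|A^\ell w\| \quad \text{for all $x \in X$ and all unit vectors $v \in \F_x$, $w \in \G_x$.}
$$
This property is open and does not depend on the norm; see \cite[Appendix~B]{BDV}.

\begin{theorem}[Bochi]\label{t.dom}
Let $X$ be a compact manifold of positive dimension, $f$ a minimal diffeomorphism of $X$, and $\E$ a vector bundle over $X$ of rank $m \ge 3$. For every fibered homotopy class $\cC \subset \Aut(\E,f)$, one of the following holds:
\begin{enumerate}
\item\label{i.none} no element of $\cC$ preserves a subbundle other than $0$ and $\E$;
\item the elements with a dominated splitting are open and dense in $\cC$.
\end{enumerate}
\end{theorem}

\subsection{Almost invariant sections}

Let $Z \to X$ be a fiber bundle whose typical fiber is a compact connected manifold $Y$, and let $Z_x$ be the fiber over $x$. A \emph{fiber metric} is a continuous function $\dd$ on the space of pairs of points in a common fiber that restricts to a metric on each $Z_x$. A \emph{fiberwise isometry} over $f$ is a homeomorphism $g$ of $Z$ that maps each $Z_x$ isometrically onto $Z_{f(x)}$.

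Sections are always continuous. For sections $\sigma$ and $\sigma'$ we put
$$
\dd(\sigma,\sigma') \coloneqq \sup_{x \in X} \dd\big(\sigma(x),\sigma'(x)\big), \qquad g_*\sigma \coloneqq g \circ \sigma \circ f^{-1}.
$$
Two sections are \emph{fibered homotopic} if they are homotopic through sections.

\begin{theorem}[Bochi]\label{t.sec}
Let $X$ be a compact manifold of positive dimension and $f$ a minimal diffeomorphism of $X$. Let $Z \to X$ be a bundle with a fiber metric, whose typical fiber $Y$ is a compact connected manifold with finite fundamental group. Let $g$ be a fiberwise isometry over $f$, and let $\sigma$ be a section fibered homotopic to $g_*\sigma$. Then for every $\epsilon>0$ there is a section $\omega$, fibered homotopic to $\sigma$, with $\dd(g_*\omega,\omega) < \epsilon$.
\end{theorem}

This contains \cite[Theorem~2]{B}, where $\sigma$ and $g_*\sigma$ are assumed isotopic and $\dd$ comes from a continuous family of Riemannian metrics on the fibers. Such a $\dd$ is continuous because, in a bundle chart, the ratio between the Riemannian norms at $x$ and at $x_0$ tends uniformly to $1$ as $x \to x_0$.

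\subsection{Comments on the proof and plan of the paper}

The proof in \cite{B} first makes the section exactly invariant outside a small disk. This takes an induction over a stratification of $X$ whose strata have the homotopy extension property, and an appendix is devoted to building that stratification. The error is then spread along a tower, using a theorem of Calder, Siegel, and Williams \cite{CS,SW} that bounds the lengths of all paths in a multiparameter family.

We keep the general scheme of confining the error and then spreading it, which goes back to \cite{ABD1,ABD2}, but we use neither of these two tools. The homotopy from $\sigma$ to $g_*\sigma$ gives, in each fiber $Z_x$, a curve through the points $g^{-j}(\sigma(f^j x))$, $j \in \Z$. We want these curves to be slow.

Since the universal cover of $Y$ is compact, any \emph{single} long arc can be deformed to a slow one, and the deformation extends to nearby fibers. So we cut $X$ into tall towers with tiny bases and slow down the arcs on each tower. Neighboring towers need not agree: we just switch each deformation off near the boundary of its tower. The resulting arcs may be very fast there. However, the region where this happens is chosen \emph{after} the deformations, and can be made so rarely visited that the curves are slow on average. A change of clock turns ``slow on average'' into ``slow''.

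The ingredients have earlier sources. Rarely visited sets and boundaries come from Shub, Weiss, and Lindenstrauss \cite{ShW,L,LW}. Cutting off a local construction near the boundaries of towers is the method used by Avila and Bochi \cite{AB} to perturb linear cocycles. Our averaging formula \eqref{e.tau} is the classical one for real-valued cocycles; it can be read as the barycenter of \cite{BNgeo}, taken along a curve instead of in the fiber. What is new is their application to the homotopy itself.

In Section~\ref{s.dom} we deduce Theorem~\ref{t.dom} from Theorem~\ref{t.sec}. This step follows \cite{B} and, as there, quotes a theorem of Bochi and Navas. Sections~\ref{s.ingr} and~\ref{s.proof} prove Theorem~\ref{t.sec} using only textbook facts. Section~\ref{s.further} records two extensions.

\section{From Theorem~\ref{t.sec} to Theorem~\ref{t.dom}}\label{s.dom}

The following result is contained in \cite[Theorem~2.4]{BNlin}, which builds on \cite{Bgen}.

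\begin{otherthm}[Bochi--Navas]\label{t.BN}
Let $f$ be a minimal homeomorphism of a compact metric space $X$ of finite dimension, and let $\E$ be a vector bundle over $X$. Every automorphism in a dense subset of $\Aut(\E,f)$ has a dominated splitting or is conformal for some Riemannian norm on $\E$.
\end{otherthm}

\begin{proof}[Proof of Theorem~\ref{t.dom}]
Suppose that (\ref{i.none}) fails, so some $A_0 \in \cC$ preserves a subbundle of rank $k$, with $0<k<m$. Domination is an open property and $\cC$ is open. By Theorem~\ref{t.BN}, it is therefore enough to approximate a conformal $A \in \cC$ by automorphisms with a dominated splitting. We use a norm for which $A$ is conformal.

Let $Z$ be the bundle of $k$-planes in the fibers of $\E$. Its typical fiber is a Grassmannian, which is compact and connected and has fundamental group $\Z/2\Z$, since $m \ge 3$. Define the distance between two planes as the operator norm of the difference of their orthogonal projections. Then $A$ induces a fiberwise isometry $g$. The $A_0$-invariant subbundle is a section $\sigma$ of $Z$. Applying to it a path of automorphisms from $A_0$ to $A$, we see that $\sigma$ is fibered homotopic to $g_*\sigma$.

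Let $0<\epsilon<1/3$. Theorem~\ref{t.sec} gives a subbundle $\F$ of rank $k$ such that the orthogonal projections $P$ onto $\F$ and $Q$ onto $A(\F)$ satisfy $\|P-Q\|<\epsilon$ in every fiber. Put
$$
R \coloneqq (1+2\epsilon)PQ + (\Id-P)(\Id-Q).
$$
Then $R - \Id = (2P-\Id)(Q-P) + 2\epsilon PQ$ has norm at most $3\epsilon$, so $R$ is invertible. For unit vectors $v \in A(\F)$ and $w \in A(\F)^\perp = A(\F^\perp)$ we have
\begin{align*}
Rv &= (1+2\epsilon)Pv \in \F, & \|Rv\| &\ge (1+2\epsilon)(1-\epsilon) > 1, \\
Rw &= (\Id-P)w \in \F^\perp, & \|Rw\| &\le 1.
\end{align*}
As $A$ is conformal, $\F \oplus \F^\perp$ is a dominated splitting for $RA$, with $\ell=1$. Finally, $RA \to A$ as $\epsilon \to 0$.
\end{proof}

\section{Two ingredients}\label{s.ingr}

In this section and the next we work under the hypotheses of Theorem~\ref{t.sec}.

\subsection{Slowing down a path}

A path $\beta \colon [0,n] \to Z_x$ is \emph{$\delta$-slow} if
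$$
\dd\big(\beta(t),\beta(t')\big) < \delta \quad \text{whenever } |t-t'| \le 1.
$$

\begin{lemma}\label{l.slow}
For every $\delta>0$ there is an integer $N \ge 1$ with the following property. Let $n \ge N$, and let $\alpha_x \colon [0,n] \to Z_x$, $x \in X$, be a continuous family of paths. Then each $x_0 \in X$ has an open neighborhood $W$ with a continuous map
$$
(x,s,t) \in W \times I \times [0,n] \mapsto H(x,s,t) \in Z_x
$$
such that each $H(x,\cdot,\cdot)$ is a homotopy with fixed endpoints from $\alpha_x$ to a $\delta$-slow path.
\end{lemma}

\begin{proof}
Embed $Y$ in a euclidean space, give it the induced Riemannian metric, and let $\rho$ be a retraction of a neighborhood of $Y$ onto $Y$. The universal cover of $Y$ is compact; let $D$ be its diameter. Fix trivializations of $Z$ over finitely many compact sets whose interiors cover $X$. By uniform continuity there is $\eta>0$ such that, in each of these trivializations, two points of $Y$ at Riemannian distance at most $\eta$ are at $\dd$-distance less than $\delta$ in every fiber. Take $N \ge D/\eta$.

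Use one of these trivializations around $x_0$ to regard the paths $\alpha_x$ as paths in $Y$. Lift $\alpha_{x_0}$ to the universal cover, deform the lift to a shortest geodesic with the same endpoints, and project. This gives a homotopy $h(s,t)$, with fixed endpoints, from $\alpha_{x_0}$ to a path of speed at most $D/n \le \eta$. That path is $\delta$-slow in $Z_{x_0}$. For $x$ near $x_0$, put
\begin{equation}\label{e.extend}
H(x,s,t) \coloneqq \rho\big( h(s,t) + \alpha_x(t) - \alpha_{x_0}(t) \big).
\end{equation}
This equals $\alpha_x(t)$ if $s=0$ or $t \in \{0,n\}$, and it equals $h(s,t)$ if $x=x_0$. Slowness is an open condition, so $H(x,1,\cdot)$ is $\delta$-slow for $x$ close enough to $x_0$.
\end{proof}

\subsection{Towers with small boundaries}

A set $S \subset X$ is \emph{small} if
$$
\lim_{T \to \infty} \frac1T \, \sup_{x \in X} \# \{ 0 \le j < T ;\; f^j x \in S \} = 0.
$$
Smallness is preserved by passing to subsets, by finite unions, and by $f^{\pm1}$. Hence the sets with small boundary form an $f$-invariant algebra $\cA$. Note that $f$ has no periodic points, since it is minimal and $X$ is infinite.

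The next lemma is well known (see \S~\ref{ss.base}); for diffeomorphisms it is a dimension count.

\begin{lemma}\label{l.sbp}
The open sets in $\cA$ form a basis of the topology of $X$.
\end{lemma}

\begin{proof}
Let $r = \dim X$. Embed $X$ in a euclidean space, and let $\cP$ be the space of polynomials of degree at most $r+1$ on it. Given a set $J$ of $r+1$ integers, consider the map
$$
(x,u) \in X \times \cP \mapsto \big( u(f^j x) \big)_{j \in J} \in \R^{r+1}.
$$
The points $f^j x$ are distinct, so by interpolation this map is a submersion. Its zero set is thus a manifold of dimension $\dim \cP - 1$, whose projection to $\cP$ has measure zero. There are countably many sets $J$. So for almost every $u \in \cP$, each orbit meets $\{u=0\}$ at most $r$ times, and therefore $\{x \in X ;\; u(x)<0\} \in \cA$. Taking such a $u$ close to the polynomial $|x-x_0|^2 - \kappa^2$, we get a neighborhood of $x_0$ inside the ball of center $x_0$ and radius $2\kappa$.
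\end{proof}

\begin{lemma}\label{l.towers}
Let $N \ge 1$, and let an open cover $\cW_n$ of $X$ be given for each $n \ge N$. Then there are finitely many sets $B_i \in \cA$ and integers $n_i \ge N$ such that $\overline{B_i}$ lies in a member of $\cW_{n_i}$ and the \emph{floors} $f^j(B_i)$, $0 \le j < n_i$, form a partition of $X$.
\end{lemma}

\begin{proof}
Choose a nonempty open set $K \in \cA$ disjoint from its first $N$ iterates. By minimality and compactness, every point enters $K$ in bounded time, both forwards and backwards. Let $K_n \in \cA$ be the set of points of $K$ with first return time $n$. Only finitely many $K_n$ are nonempty, these have $n \ge N$, and the sets $f^j(K_n)$, $0 \le j < n$, partition $X$. By Lemma~\ref{l.sbp} and compactness, each nonempty $K_n$ is covered by finitely many elements of $\cA$ whose closures lie in members of $\cW_n$. Make these elements disjoint and intersect them with $K_n$.
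\end{proof}

\section{Proof of Theorem~\ref{t.sec}}\label{s.proof}

\subsection{Confining the fast motion}

A \emph{track} is a continuous family of curves $\gamma_x \colon \R \to Z_x$, $x \in X$, such that
\begin{equation}\label{e.track}
g\big(\gamma_x(t+1)\big) = \gamma_{fx}(t).
\end{equation}
Its \emph{initial section} is $x \mapsto \gamma_x(0)$. Any continuous family of paths $\gamma_x \colon I \to Z_x$ that satisfies \eqref{e.track} for $t=0$ extends uniquely to a track, by
\begin{equation}\label{e.shift}
\gamma_x(j+t) = g^{-j}\big(\gamma_{f^j x}(t)\big), \qquad j \in \Z, \ t \in I.
\end{equation}
By hypothesis, $\sigma$ is fibered homotopic to $g_*^{-1}\sigma$. Such a homotopy is exactly a track $\gamma$ with initial section $\sigma$. Fix this track, and let $\delta \coloneqq \epsilon/3$.

The order of the quantifiers is the point of the next statement: $L$ does not depend on $V$.

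\begin{proposition}\label{p.confine}
There are a compact small set $S \subset X$ and a number $L>0$ with the following property. For every open set $V \supset S$ there is a track $\tilde\gamma$, with initial section fibered homotopic to $\sigma$, such that for all $y \in X$ and $t,t' \in I$,
\begin{equation}\label{e.confine}
y \notin V \ \text{ or } \ |t-t'| \le 2/L \quad \Longrightarrow \quad \dd\big(\tilde\gamma_y(t),\tilde\gamma_y(t')\big) < \delta.
\end{equation}
\end{proposition}

\begin{proof}
Let $N$ be given by Lemma~\ref{l.slow}. For each $n \ge N$, that lemma, applied to the paths $\gamma_x|_{[0,n]}$, yields an open cover $\cW_n$ of $X$. Apply Lemma~\ref{l.towers} to these covers. We obtain sets $B_i$, heights $n_i$, and continuous maps
$$
H_i \colon \overline{B_i} \times I \times [0,n_i] \to Z
$$
such that $H_i(x,\cdot,\cdot)$ deforms $\gamma_x|_{[0,n_i]}$ to a $\delta$-slow path, inside $Z_x$ and with fixed endpoints. Let $S$ be the union of the boundaries of all floors $f^j(B_i)$; it is compact and small. By uniform continuity, choose $L$ so that for all $i$, $x$, and $s$,
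\begin{equation}\label{e.L}
|t-t'| \le 2/L \quad \Longrightarrow \quad \dd\big(H_i(x,s,t),H_i(x,s,t')\big) < \delta.
\end{equation}

Now let an open set $V \supset S$ be given. The compact set
$$
C_i \coloneqq \{ x \in \overline{B_i} ;\; f^j x \notin V \text{ for some } 0 \le j < n_i \}
$$
does not meet $\partial B_i$. So there is a continuous function $\chi_i \colon X \to I$, supported in $\interior B_i$, that equals $1$ on $C_i$. Each $y \in X$ is uniquely of the form $y=f^j x$ with $x \in B_i$ and $0 \le j < n_i$. For $s,t \in I$, define
$$
\gamma^s_y(t) \coloneqq g^j \Big( H_i\big(x, \, s\chi_i(x), \, j+t\big) \Big) \in Z_y.
$$
By \eqref{e.shift}, this equals $\gamma_y(t)$ whenever $s\chi_i(x)=0$.

The map $(s,y,t) \mapsto \gamma^s_y(t)$ is continuous. Indeed, it is continuous over the interior of each floor, and it agrees with $\gamma$ outside the compact subset $\bigcup_{i,j} f^j(\supp \chi_i)$ of the union of these interiors.

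Next we check that $g(\gamma^s_y(1)) = \gamma^s_{fy}(0)$. If $j<n_i-1$, this is immediate from the definition. If $j=n_i-1$, then $fy$ lies in a bottom floor. Since the homotopies fix endpoints, $\gamma^s_y(1) = \gamma_y(1)$ and $\gamma^s_{fy}(0) = \gamma_{fy}(0)$, so the relation holds because $\gamma$ is a track.

Thus each $\gamma^s$ extends to a track, and the initial sections of these tracks form a fibered homotopy starting at $\sigma$. Let $\tilde\gamma \coloneqq \gamma^1$. If $y \notin V$, then $\chi_i(x)=1$, so $\tilde\gamma_y|_I$ is the image under $g^j$ of a piece of a $\delta$-slow path. As $g^j$ is isometric, this gives the first case of \eqref{e.confine}. The second case follows in the same way from \eqref{e.L}.
\end{proof}

\subsection{Changing the clock}\label{ss.clock}

Let $S$ and $L$ be given by Proposition~\ref{p.confine}. Since $S$ is small, there is an integer $T \ge 1$ such that among any $T$ consecutive points of an orbit, fewer than $T/L$ lie in $S$. As $k \to \infty$, the continuous functions
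$$
c_k \coloneqq 1 + L \max\{0, \, 1 - k \dist(\cdot,S)\}
$$
decrease to $1 + L \mathbf{1}_S$. Hence the open sets $\{ \sum_{j=0}^{T-1} c_k \circ f^j < 2T \}$ increase with $k$ and cover $X$, and one of them is all of $X$. We have found a continuous function $c \ge 1$ such that
\begin{equation}\label{e.c}
c > L \text{ on } S \qquad \text{and} \qquad \sum_{j=0}^{T-1} c(f^j x) < 2T \text{ for all } x \in X.
\end{equation}
Let $\tilde\gamma$ be the track that Proposition~\ref{p.confine} provides for $V \coloneqq \{c>L\}$.

For $x \in X$, define the \emph{clock} $\theta_x \colon \R \to \R$ as the piecewise affine homeomorphism with $\theta_x(0)=0$ and slope $c(f^j x)$ on $[j,j+1]$, for each $j \in \Z$. It depends continuously on $x$, and
\begin{equation}\label{e.cocycle}
\theta_x(t+1) = c(x) + \theta_{fx}(t).
\end{equation}
Define a continuous function $\tau \colon X \to \R$ and a section $\omega$ by
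\begin{equation}\label{e.tau}
\theta_x\big(\tau(x)\big) = \frac1T \sum_{j=0}^{T-1} \theta_x(j), \qquad \omega(x) \coloneqq \tilde\gamma_x\big(\tau(x)\big).
\end{equation}
The sections $x \mapsto \tilde\gamma_x(s\tau(x))$, $s \in I$, join the initial section of $\tilde\gamma$ to $\omega$. So $\omega$ is fibered homotopic to $\sigma$.

It remains to estimate $\dd(g_*\omega,\omega)$. Fix $x$, and put $a \coloneqq \tau(x)$ and $b \coloneqq \tau(fx)+1$. By \eqref{e.track}, $\omega(fx) = g(\tilde\gamma_x(b))$, so
$$
\dd\big( g(\omega(x)), \omega(fx) \big) = \dd\big( \tilde\gamma_x(a), \tilde\gamma_x(b) \big).
$$
By \eqref{e.cocycle} and \eqref{e.tau}, $\theta_x(b) = \frac1T \sum_{j=1}^{T} \theta_x(j)$. Therefore, by \eqref{e.c},
$$
0 < \theta_x(b) - \theta_x(a) = \frac{\theta_x(T)}{T} = \frac1T \sum_{j=0}^{T-1} c(f^j x) < 2.
$$
All slopes of $\theta_x$ are at least $1$, so $0<b-a<2$, and the integers cut $[a,b]$ into at most three pieces. Consider the piece contained in $[j,j+1]$. Either $f^j x \notin V$, or $\theta_x$ has slope greater than $L$ on this piece, which is then shorter than $2/L$. In both cases, \eqref{e.shift} and \eqref{e.confine} show that the values of $\tilde\gamma_x$ at the two ends of the piece are at distance less than $\delta$. Hence
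$$
\dd\big( g(\omega(x)), \omega(fx) \big) < 3\delta = \epsilon \quad \text{for every } x \in X.
$$
Since $X$ is compact, $\dd(g_*\omega,\omega)<\epsilon$. This proves Theorem~\ref{t.sec}. \qed

\section{Extensions and a question}\label{s.further}

\subsection{Less regular base dynamics}\label{ss.base}

The smoothness of $X$ and $f$ was used only in Lemma~\ref{l.sbp}. The conclusion of that lemma is called the \emph{small boundary property} \cite{LW}. By Lindenstrauss \cite[Theorem~3.3]{L}, it holds for every homeomorphism without periodic points of a compact metric space of finite dimension. So the proofs above also give:

\begin{otherthm}
Theorem~\ref{t.sec} holds for every minimal homeomorphism with the small boundary property of an infinite compact metric space. Theorems~\ref{t.dom} and~\ref{t.sec} both hold for every minimal homeomorphism of an infinite compact metric space of finite dimension.
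\end{otherthm}

We do not know whether Theorem~\ref{t.sec} holds for minimal homeomorphisms without the small boundary property.

\subsection{Arbitrary fibers}

In \cite[\S~5.5]{B}, Bochi suggested that Theorem~\ref{t.sec} and the drift formula of \cite[Theorem~A]{BNgeo} may have a common explanation in terms of a homotopical drift. For our base dynamics, this is the case.

Let $f$ be as in Theorem~\ref{t.sec}, and let $Y$ be any connected manifold. Suppose that $Z$ has smooth transition maps along the fibers and carries a continuous family of Riemannian metrics preserved by $g$. Let $\dd$ be the Riemannian distance in the fibers. Given a track $\gamma$ with initial section $\sigma$, let $D_n(x)$ be the infimum of the lengths of the paths in $Z_x$ that are homotopic to $\gamma_x|_{[0,n]}$ with fixed endpoints. Put
$$
\lambda \coloneqq \limsup_{n \to \infty} \frac1n \sup_{x \in X} D_n(x).
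$$

\begin{proposition}
For every $\epsilon>0$ there is a section $\omega$, fibered homotopic to $\sigma$, with $\dd(g_*\omega,\omega) \le \lambda+\epsilon$.
\end{proposition}

\begin{proof}
Assume that $\lambda<\infty$, and take $0<\delta<1$. Now call a path $\beta$ slow if
$$
\dd\big(\beta(t),\beta(t')\big) < (\lambda+\delta)|t-t'| + \delta \quad \text{whenever } |t-t'| \le 1.
$$
For large $n$, every $\gamma_{x_0}|_{[0,n]}$ is homotopic with fixed endpoints to a path of constant speed less than $\lambda+\delta$. Formula \eqref{e.extend} extends this homotopy to nearby fibers. The function $\dd$ is upper semicontinuous, which suffices both for the openness of slowness and for \eqref{e.L}. So Proposition~\ref{p.confine} holds, with the bound $(\lambda+\delta)|t-t'|+\delta$ in the case $y \notin V$.

In \S~\ref{ss.clock}, choose $T$ and $c$ so that the sums in \eqref{e.c} are less than $(1+\delta)T$. Then $b-a<1+\delta$, and the pieces of $[a,b]$ contribute in total less than $(\lambda+\delta)(1+\delta)+3\delta$. This is at most $\lambda+\epsilon$ if $\delta$ is small.
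\end{proof}

If $Y$ is compact with finite fundamental group, then $D_n$ is uniformly bounded and $\lambda=0$. If $Y$ is simply connected, then $\lambda$ is the maximal drift $\lim \frac1n \dd(g_*^n\sigma,\sigma)$, and the triangle inequality gives $\dd(g_*\omega,\omega) \ge \lambda$ for every section $\omega$. So in the simply connected case, as soon as a track exists, $\inf_\omega \dd(g_*\omega,\omega)$ equals the maximal drift, with no assumption on curvature.

\begin{thebibliography}{ABD2}

\bibitem[AB]{AB}
A.~Avila, J.~Bochi.
A uniform dichotomy for generic $\mathrm{SL}(2,\R)$ cocycles over a minimal base.
\emph{Bull. Soc. Math. France} 135 (2007), 407--417.

\bibitem[ABD1]{ABD1}
A.~Avila, J.~Bochi, D.~Damanik.
Cantor spectrum for Schr\"odinger operators with potentials arising from generalized skew-shifts.
\emph{Duke Math. J.} 146 (2009), 253--280.

\bibitem[ABD2]{ABD2}
A.~Avila, J.~Bochi, D.~Damanik.
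Opening gaps in the spectrum of strictly ergodic Schr\"odinger operators.
\emph{J. Eur. Math. Soc.} 14 (2012), 61--106.

\bibitem[B1]{Bgen}
J.~Bochi.
Generic linear cocycles over a minimal base.
\emph{Studia Math.} 218 (2013), 167--188.

\bibitem[B2]{B}
J.~Bochi.
Cocycles of isometries and denseness of domination.
\emph{Q. J. Math.} 66 (2015), 773--798. Numbering as in arXiv:1408.3859.

\bibitem[BN1]{BNlin}
J.~Bochi, A.~Navas.
Almost reduction and perturbation of matrix cocycles.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 31 (2014), 1101--1107.

\bibitem[BN2]{BNgeo}
J.~Bochi, A.~Navas.
A geometric path from zero Lyapunov exponents to rotation cocycles.
\emph{Ergodic Theory Dynam. Systems} 35 (2015), 374--402.

\bibitem[BDV]{BDV}
C.~Bonatti, L.~J.~D\'iaz, M.~Viana.
\emph{Dynamics beyond uniform hyperbolicity.}
Springer, Berlin, 2005.

\bibitem[CS]{CS}
A.~Calder, J.~Siegel.
On the width of homotopies.
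\emph{Topology} 19 (1980), 209--220.

\bibitem[L]{L}
E.~Lindenstrauss.
Lowering topological entropy.
\emph{J. Anal. Math.} 67 (1995), 231--267.

\bibitem[LW]{LW}
E.~Lindenstrauss, B.~Weiss.
Mean topological dimension.
\emph{Israel J. Math.} 115 (2000), 1--24.

\bibitem[ShW]{ShW}
M.~Shub, B.~Weiss.
Can one always lower topological entropy?
\emph{Ergodic Theory Dynam. Systems} 11 (1991), 535--546.

\bibitem[SiW]{SW}
J.~Siegel, F.~Williams.
Uniform bounds for isoperimetric problems.
\emph{Proc. Amer. Math. Soc.} 107 (1989), 459--464.

\end{thebibliography}

\end{document}
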